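\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\FE}{{F\hspace{-0.8mm}E}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\grad}{\mathrm{grad}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Lorentzian boundary value problems without microlocal analysis]
{Boundary value problems for the Lorentzian Dirac operator without microlocal analysis}
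\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ar and Hannes showed that the Dirac operator on a compact globally hyperbolic
spacetime is Fredholm under compact or small graph deformations of the
Atiyah-Patodi-Singer boundary conditions, and they determined the index.
Their proof depends on a compactness property of the wave evolution which was
obtained with Fourier integral operators.
We give an elementary proof of their theorem, this property included.
It is based on the scalar product of two solutions taken at different times.
\end{abstract}
\maketitle

\section{Introduction}

Atiyah, Patodi, and Singer \cite{APS75} made the Dirac operator of a compact
Riemannian manifold with boundary Fredholm by prescribing the sign of the spectrum
of the boundary values.
B\"ar and Strohmaier \cite{BS19} discovered that the same prescription works for
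the hyperbolic Dirac operator between two compact spacelike Cauchy hypersurfaces.
B\"ar and Hannes \cite{BH18} then turned to general boundary conditions.
They characterized the Fredholm property in terms of the wave evolution operator
$Q$, and they proved it, together with an index formula, for boundary conditions
given by the graphs of two operators $g_0$ and $g_1$, provided one of these is
compact or $\|g_0\|\cdot\|g_1\|$ is small.
Ronge \cite{R25} showed later that it suffices for the product of the essential
norms to be less than~$1$.

The analytic content of these results is that $Q$ preserves the splitting into
positive and negative spectral subspaces up to a compact operator.
Both \cite{BH18} and \cite{R25} take this from \cite[Lemma~2.6]{BS19}, where $Q$ is
represented by Fourier integral operators and principal symbols are computed.
The approach of Shen and Wrochna \cite{SW22} relies on an Egorov theorem for
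pseudodifferential systems, and that of \cite{BS20} on propagation of singularities
and Feynman parametrices.
Van den Dungen and Ronge \cite{DR21} studied the abstract equation
$u'=\rmi A(t)u$.
They obtain the Fredholm property if $A'(t)$ is relatively compact, which excludes
a varying metric, and they refer to \cite{BS19} for the Dirac operator.

Here we prove the theorem of B\"ar and Hannes, in Ronge's sharp form, from the
well-posedness of the Cauchy problem and the spectral theorem.
For two solutions $u$ and $v$, we differentiate $\<u(s+r),v(s)\>$ with respect to
$s$, and then integrate over $s$ and~$r$.
The result is the exact formula \eqref{eq:key}, which writes the failure of $Q$ to
preserve the sign of the spectrum as a time average of the evolution.
Integration by parts shows that such averages are compact.
No pseudodifferential or Fourier integral operators occur, no symbol is computed,
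and no spectral projector is differentiated.
The passage to graph conditions then takes one product of block matrices.

We are not aware of an earlier occurrence of \eqref{eq:key}, but its ingredients
are classical.
Approximating the sign function by a function with compactly supported Fourier
transform is customary in $K$-homology \cite[Ch.~10]{HR00}.
The difference quotient in \eqref{eq:kernel} is the kernel of a commutator with the
Hilbert transform, as in \cite{C65}.
Integrating by parts against a resolvent is the basic device of adiabatic theory
\cite{K50}, and the attachment of static ends goes back to \cite{APS75}.

Section~\ref{sec:setup} fixes the setting and rewrites the Dirac equation as an
evolution equation in one Hilbert space.
Section~\ref{sec:abstract} contains the compactness proof and a lemma from linear
algebra.
The results of B\"ar and Hannes are stated and proved in Section~\ref{sec:BVP}.

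\section{The Dirac operator on Lorentzian manifolds}
\label{sec:setup}

The setting is that of \cite{BH18}, and the material of this section is standard.

\subsection{Spacetime and spinors}
Let $M$ be an oriented, time-oriented, globally hyperbolic Lorentzian spin manifold
of even dimension $n+1$ with compact Cauchy hypersurfaces.
Let $\Sigma_0$ and $\Sigma_1$ be disjoint smooth spacelike Cauchy hypersurfaces,
$\Sigma_0$ being the earlier one, and let $M_0$ be the compact region which they
bound.
By \cite[Thm.~1.2]{BeS06} and \cite[Thm.~1]{M16} we may write
\begin{equation}
M_0=[0,1]\times\Sigma \quad\text{with metric}\quad -N^2dt^2+h_t,
\label{eq:split}
\end{equation}
where $N>0$, the $h_t$ are Riemannian, and $\Sigma_j=\{j\}\times\Sigma$.
We put $\Sigma_t=\{t\}\times\Sigma$ for all~$t$.

Denote by $V^R$ and $V^L$ the bundles of right-handed and left-handed spinors,
twisted by a Hermitian bundle with a metric connection, and by
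$D:C^\infty(M_0,V^R)\to C^\infty(M_0,V^L)$ the Dirac operator.
The past-directed unit normal $\nu$ identifies $V^R|_{\Sigma_t}$ with the twisted
spinor bundle of $\Sigma_t$.
The latter has a positive definite scalar product and a formally self-adjoint
elliptic Dirac operator $A_{\Sigma_t}$.
If $N\equiv1$, then \cite[Eq.~(3.6)]{BGM05} reads
\begin{equation}
D=\gamma(\nu)\big(\nabla_{\partial_t}+\tfrac12\mathrm{div}(\partial_t)
-\rmi A_{\Sigma_t}\big),
\label{eq:D}
\end{equation}
where $\gamma$ is Clifford multiplication.
For $j=0,1$ we write $H_j=L^2(\Sigma_j,V^R)$ and $A_j=A_{\Sigma_j}$.
The spectral subspace of $A_j$ for an interval $J$ is denoted by $L^2_J(A_j)$.

\subsection{The Cauchy problem}
Let $\FE$ be the completion of $C^\infty(M_0,V^R)$ in the $L^2$-graph norm of $D$.
We use well-posedness in the following form, see
\cite[Thm.~2.1 and the remarks after it]{BS19}.
Restriction to $\Sigma_j$ extends to a bounded map $\res_j:\FE\to H_j$, the map
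\begin{equation}
\res_j\oplus D:\FE\to H_j\oplus L^2(M_0,V^L)
\label{eq:Cauchy}
\end{equation}
is an isomorphism for $j=0,1$, and smooth data have smooth solutions.
The \emph{wave evolution operator} is the isomorphism $Q:H_0\to H_1$ with
$Q(\res_0u)=\res_1u$ for all $u\in\ker D$.

\subsection{A normal form}
Versions of the next lemma can be found in \cite{D18,IR26}.

\begin{lem}\label{lem:normal}
There are a unitary identification $H_1\cong H_0$ and a smooth family $A(t)$,
$t\in[0,1]$, of formally self-adjoint elliptic first-order differential operators
on $\Sigma_0$ with $A(j)=A_j$ for $j=0,1$, such that the smooth solutions of $Du=0$
correspond, with the same boundary values, to the smooth solutions of
$u'=\rmi A(t)u$.
\end{lem}

\begin{proof}
a)
We first arrange that $N=1$ on $\partial M_0$.
Fix a smooth $\chi:[0,1]\to[0,1]$ which equals $1$ near $0$ and vanishes on
$[\frac12,1]$.
For small $\delta>0$ put $\psi(t)=\delta\arctan(t/\delta)\chi(t)$ and
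\[
\tau(t,x)=t+(N(0,x)-1)\psi(t)-(N(1,x)-1)\psi(1-t).
\]
Along $\Sigma_j$ we have $\tau=j$ and $d\tau=N\,dt$.
Since $\psi=O(\delta)$ and $-O(\delta)\le\psi'\le1$, we have $d_x\tau=O(\delta)$
and $\partial_t\tau\ge\min(1,\min N)-O(\delta)$.
Hence $d\tau$ is timelike for small $\delta$.
The flow of $\grad\,\tau/\<d\tau,d\tau\>$ gives a new splitting \eqref{eq:split}.
Its lapse function $|\<d\tau,d\tau\>|^{-1/2}$ equals $1$ on $\partial M_0$.

b)
Multiply the metric by $N^{-2}$.
By conformal covariance \cite{H74,B81}, the new Dirac operator is
$N^{(n+2)/2}DN^{-n/2}$.
As $N=1$ on $\partial M_0$, neither $H_j$, nor $A_j$, nor the boundary values of
solutions change.
So we may assume $N\equiv1$.

c)
Now the $t$-lines are geodesics.
Parallel transport $\Pi_t$ along them, from $\Sigma_t$ to $\Sigma_0$, therefore
commutes with $\gamma(\nu)$ and preserves the positive definite scalar product.
Let $\mu_t^2$ be the ratio of the volume elements of $h_t$ and $h_0$.
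Then $\mu_t\Pi_t:L^2(\Sigma_t,V^R)\to H_0$ is unitary and
$\partial_t\log\mu_t=\frac12\mathrm{div}(\partial_t)$.
By \eqref{eq:D}, the family $A(t)=\mu_t\Pi_tA_{\Sigma_t}(\mu_t\Pi_t)^{-1}$ has the
required properties.
\end{proof}

\section{Evolution equations and Fredholm pairs}
\label{sec:abstract}

Scalar products are linear in the first argument, $\LL$ stands for bounded
operators, and $\pi_B$ is the orthogonal projection onto a closed subspace $B$.

\subsection{The setting}\label{ssec:setting}
Let $\WW\subset H$ be Hilbert spaces with dense and compact inclusion.
Let $A:[0,1]\to\LL(\WW,H)$ be of class $C^2$, with each $A(t)$ self-adjoint in $H$
on the domain $\WW$.
We assume that for all $x$ in a dense subspace $\DD$ of $H$ the problem
\begin{equation}
u'=\rmi A(t)u,\qquad u(0)=x,
\label{eq:ode}
\end{equation}
has a solution in $C^1([0,1],H)\cap C^0([0,1],\WW)$.
The norm of a solution is constant.
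Hence $U(t)x=u(t)$ defines a strongly continuous family of isometries of $H$.

We extend $A$ to $\R$ by $A(t)=A(0)$ for $t\le0$ and $A(t)=A(1)$ for $t\ge1$.
Accordingly, $U(t)=e^{\rmi tA(0)}$ for $t\le0$ and $U(t)=e^{\rmi(t-1)A(1)}U(1)$ for
$t\ge1$.
For $x\in\DD$, the function $U(\cdot)x$ lies in $C^1(\R,H)\cap C^0(\R,\WW)$ and
solves \eqref{eq:ode} on all of $\R$.
The derivative $A'$ may jump at $0$ and $1$, but it is bounded and has finite total
variation $\Var(A')$.

Put $I=[-1,2]$.
Twice we will conclude that an operator $T\in\LL(H)$ is compact from an estimate
\begin{equation}
\|Tx\|\le\int_I\|K_tx\|\,dt\qquad\text{for all }x\in H,
\label{eq:criterion}
\end{equation}
where the $K_t$ are compact and uniformly bounded.
Indeed, by dominated convergence such a $T$ sends weakly null sequences to null
sequences.

\subsection{Time averages}

\begin{lem}\label{lem:average}
There is a constant $C$ with the following property.
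If $\phi:\R\to\LL(\WW,H)$ is continuous, piecewise $C^1$, and supported in $I$, then
\[
\DD\ni x\mapsto\int\phi(t)U(t)x\,dt
\]
extends to a compact operator on $H$ of norm at most $C\int\|\phi'(t)\|\,dt$.
\end{lem}

\begin{proof}
a)
The resolvent $R(t)=(A(t)+\rmi)^{-1}$ is continuous and piecewise $C^1$ with values
in $\LL(H,\WW)$.
A solution $u$ of \eqref{eq:ode} satisfies $u=\rmi R(u-u')$.
Integration by parts gives
\begin{equation}
\int\phi u\,dt=\int\phi^\sharp u\,dt,
\qquad\text{where}\quad \phi^\sharp=\rmi\big(\phi R+(\phi R)'\big).
\label{eq:parts}
\end{equation}
Here $\phi^\sharp$ is piecewise continuous with values in $\LL(H)$.
Since $\sup\|\phi\|\le\int\|\phi'\|$, we have
$\int\|\phi^\sharp\|\le C\int\|\phi'\|$.
This proves the norm estimate.

b)
Approximate $\phi^\sharp$ in the $L^1$-norm by $C^1$-functions $\psi:\R\to\LL(H)$
supported in $I$.
Then $\int\psi U\,dt$ approximates $\int\phi^\sharp U\,dt$ in the operator norm.
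By \eqref{eq:parts}, $\int\psi U\,dt=\int\psi^\sharp U\,dt$.
Each $\psi^\sharp(t)$ is compact, because $R(t)$ and $R'(t)$ are compact as
operators on $H$.
So $\int\psi U\,dt$ is compact by \eqref{eq:criterion}.
\end{proof}

\subsection{The sign of the spectrum}

\begin{proposition}\label{prop:compact}
Let $P_j$ be the spectral projector of $A(j)$ for $(-\infty,0)$.
Then $U(1)^*P_1U(1)-P_0$ is compact.
\end{proposition}

\begin{proof}
a)
Fix a real even function $\rho\in C_c^\infty((-1,1))$ with $\rho(0)=1$ and put
\[
f(\lambda)=\int\rho(r)\,\frac{e^{\rmi r\lambda}-1}{\rmi\pi r}\,dr
=\int\rho(r)\,\frac{\sin r\lambda}{\pi r}\,dr .
\]
This function is odd, and $f'=\hat\rho/\pi$ has integral $2$.
Hence $f(\lambda)\to\pm1$ as $\lambda\to\pm\infty$.
Since $A(j)$ has compact resolvent, $f(A(j))-(1-2P_j)$ is compact.
It therefore suffices to prove compactness of
\[
T=U(1)^*f(A(1))U(1)-f(A(0)).
\]

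b)
Let $x,y\in\DD$, $u=U(\cdot)x$, $v=U(\cdot)y$, and $|r|<1$.
Then
\[
\frac{d}{ds}\<u(s+r),v(s)\>=\rmi\,\big\<(A(s+r)-A(s))u(s+r),v(s)\big\>.
\]
The function being differentiated equals $\<e^{\rmi rA(0)}x,y\>$ for $s\le-1$ and
$\<e^{\rmi rA(1)}u(1),v(1)\>$ for $s\ge2$.
We integrate over $s$ and use $\<u(1),v(1)\>=\<x,y\>$ to get
\begin{multline*}
\big\<(e^{\rmi rA(1)}-1)u(1),v(1)\big\>-\big\<(e^{\rmi rA(0)}-1)x,y\big\>\\
=\rmi\int_I\big\<(A(s+r)-A(s))u(s+r),v(s)\big\>\,ds .
\end{multline*}
Multiply by $\rho(r)/(\rmi\pi r)$ and integrate over $r$.
All integrals converge absolutely, because $u$ is continuous with values in $\WW$
and $A$ is Lipschitz.
With $t=s+r$ we obtain
\begin{equation}
\<Tx,y\>=\frac1\pi\int_I\Big\<\int k_s(t)U(t)x\,dt,\;U(s)y\Big\>\,ds,
\label{eq:key}
\end{equation}
where
\begin{equation}
k_s(t)=\rho(t-s)\,q_s(t),\qquad
q_s(t)=\frac{A(t)-A(s)}{t-s}=\int_0^1A'\big(s+\theta(t-s)\big)\,d\theta .
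\label{eq:kernel}
\end{equation}

c)
Let $s\ne0,1$.
The function $k_s$ is supported in $I$, since it vanishes if $|t-s|\ge1$, if
$s,t\le0$, or if $s,t\ge1$.
The quotient in \eqref{eq:kernel} shows that $q_s$ is continuous and piecewise
$C^1$ away from $t=s$, and the integral shows that it is $C^1$ near $t=s$.
The integral also exhibits $q_s$ as an average of monotone reparametrizations of
$A'$.
Thus $\|q_s\|\le\sup\|A'\|$ and $\int\|q_s'\|=\Var(q_s)\le\Var(A')$.
It follows that $\int\|k_s'\|$ is bounded independently of~$s$.

By Lemma~\ref{lem:average}, the inner integral in \eqref{eq:key} is $K_sx$ for a
uniformly bounded family of compact operators $K_s$.
Now \eqref{eq:key} gives $\|Tx\|\le\frac1\pi\int_I\|K_sx\|\,ds$, first for
$x\in\DD$ and then, by continuity, for all $x\in H$.
So $T$ is compact by \eqref{eq:criterion}.
\end{proof}

\begin{remark}
Some regularity in $t$ is indispensable.
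For families which are only strongly continuously differentiable, the Fredholm
property can fail \cite{DR21}.
\end{remark}

\subsection{Fredholm pairs}
Closed subspaces $B$ and $B'$ of a Hilbert space $H$ form a \emph{Fredholm pair} if
$B\cap B'$ and $H/(B+B')$ are finite dimensional.
Its \emph{index} is $\dim(B\cap B')-\dim H/(B+B')$.
A bounded operator between Hilbert spaces with finite dimensional cokernel has
closed range.
In particular, $B+B'$ is then closed, and Fredholm properties can be checked by
linear algebra alone.
The following lemma is a symmetric variant of \cite[Prop.~A.1]{BB12}.

\begin{lem}\label{lem:algebra}
Let $S:X\to Y$ and $T:X\to Z$ be surjective linear maps.
Then each of $S|_{\ker T}$, $T|_{\ker S}$, and $S\oplus T:X\to Y\oplus Z$ has kernel
$\ker S\cap\ker T$ and cokernel isomorphic to $X/(\ker S+\ker T)$.
\end{lem}

\begin{proof}
The claim on kernels is obvious.
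The map $S$ induces an isomorphism $X/(\ker S+\ker T)\to Y/S(\ker T)$, and the roles
of $S$ and $T$ can be exchanged.
The inclusion $Y\to Y\oplus Z$ induces an injective map from $Y/S(\ker T)$ to the
cokernel of $S\oplus T$.
It is surjective because $T$ is.
\end{proof}

\section{Boundary value problems for the Dirac operator}
\label{sec:BVP}

\subsection{General boundary conditions}
Let $B_j\subset H_j$ be closed subspaces and put
\[
S=(\pi_{B_0^\perp}\res_0)\oplus(\pi_{B_1^\perp}\res_1):\FE\to B_0^\perp\oplus B_1^\perp .
\]
Thus $\ker S$ consists of the spinors with $\res_0u\in B_0$ and $\res_1u\in B_1$.

\begin{theorem}[{\cite[Thm.~4.1]{BH18}}]\label{thm:general}
If one of the following is Fredholm, then all of them are, and their indices agree:
\begin{enumerate}[(i)]
\item the pair $(B_0,Q^{-1}B_1)$;
\item the pair $(QB_0,B_1)$;
\item the operator $S\oplus D:\FE\to B_0^\perp\oplus B_1^\perp\oplus L^2(M_0,V^L)$;
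\item the operator $D:\ker S\to L^2(M_0,V^L)$;
\item the operator $\pi_{B_1^\perp}Q:B_0\to B_1^\perp$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:Cauchy}, $D$ is surjective.
So is $S$: given $x_j\in H_j$, choose $u_j\in\FE$ with $\res_ju_j=x_j$; then
$(1-t)u_0+tu_1\in\FE$ has boundary values $x_0$ and $x_1$.
By Lemma~\ref{lem:algebra}, the operators (iii) and (iv) have the same kernel and
cokernel as $S|_{\ker D}$, up to isomorphism.
The isomorphism $\res_0:\ker D\to H_0$ turns $S|_{\ker D}$ into
$\pi_{B_0^\perp}\oplus\pi_{B_1^\perp}Q$.
Its two components are surjective, with kernels $B_0$ and $Q^{-1}B_1$.
A second application of Lemma~\ref{lem:algebra} gives the equivalence with (i) and
(v).
Finally, $Q$ carries (i) to (ii).
\end{proof}

In this case $(B_0,B_1)$ is called a \emph{Dirac-Fredholm pair}, and the common
index is denoted by $\ind(B_0,B_1)$.

\subsection{Boundary conditions in graph form}

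\begin{definition}[{\cite[Def.~4.3]{BH18}}]
For $j=0,1$ let $a_j\in\R$ and let
\[
L^2_{(-\infty,a_j)}(A_j)=V_j^-\oplus W_j^-,\qquad
L^2_{[a_j,\infty)}(A_j)=V_j^+\oplus W_j^+
\]
be orthogonal decompositions with $\dim W_j^\pm<\infty$.
Let $g_0:V_0^-\to V_0^+$ and $g_1:V_1^+\to V_1^-$ be bounded, with graphs
$\Gamma(g_j)=\{v+g_jv\}\subset H_j$.
Then
\[
B_0=W_0^+\oplus\Gamma(g_0),\qquad B_1=W_1^-\oplus\Gamma(g_1)
\]
are called \emph{boundary conditions in graph form}.
\end{definition}

We write $\|g\|_\ess$ for the distance from $g$ to the compact operators.

\begin{theorem}[\cite{BH18,R25}]\label{thm:graph}
Let $(B_0,B_1)$ be boundary conditions in graph form with
$\|g_0\|_\ess\cdot\|g_1\|_\ess<1$.
This holds, in particular, if $g_0$ or $g_1$ is compact or if
$\|g_0\|\cdot\|g_1\|<1$.
Then $(B_0,B_1)$ and $\big(L^2_{(-\infty,a_0)}(A_0),L^2_{[a_1,\infty)}(A_1)\big)$
are Dirac-Fredholm pairs, and
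\begin{align*}
\ind(B_0,B_1)={}&\ind\big(L^2_{(-\infty,a_0)}(A_0),L^2_{[a_1,\infty)}(A_1)\big)\\
&+\dim W_0^+-\dim W_0^-+\dim W_1^--\dim W_1^+ .
\end{align*}
\end{theorem}

\begin{proof}
a)
The family in Lemma~\ref{lem:normal} fits into Section~\ref{ssec:setting}, with
$H=H_0$, with $\WW$ the first Sobolev space, and with $\DD$ the smooth sections.
Here we use elliptic regularity on $\Sigma_0$ and Rellich's theorem.
We have $U(1)=Q$.
So $Q$ is a surjective isometry, and $P_1Q-QP_0$ is compact by
Proposition~\ref{prop:compact}.

Put $C_0=W_0^+\oplus V_0^-$ and $C_1=W_1^-\oplus V_1^+$ and write
\[
Q=\begin{pmatrix}Q_{--}&Q_{-+}\\Q_{+-}&Q_{++}\end{pmatrix}:
C_0\oplus C_0^\perp\to C_1^\perp\oplus C_1 .
\]
The operators $\pi_{C_0}-P_0$ and $\pi_{C_1^\perp}-P_1$ have finite rank.
Hence $Q_{-+}$ and $Q_{+-}$ are compact.
Since $Q$ is unitary, $Q_{--}^*$ is then an inverse of $Q_{--}$ modulo compact
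operators.
By Theorem~\ref{thm:general}(v), $(C_0,C_1)$ is a Dirac-Fredholm pair of index
$\ind(Q_{--})$.

b)
Extend $g_0$ by zero on $W_0^+$ and $g_1$ by zero on $W_1^-$.
This gives maps $g_j:C_j\to C_j^\perp$ with unchanged essential norms and with
graphs $B_j$.
Thus $1+g_0:C_0\to B_0$ is an isomorphism, and $B_1$ is the kernel of the surjection
$\pi_{C_1^\perp}-g_1\pi_{C_1}:H_1\to C_1^\perp$.
Up to isomorphisms of its domain and target, the operator in
Theorem~\ref{thm:general}(v) is therefore
\[
\begin{pmatrix}1&-g_1\end{pmatrix}
\begin{pmatrix}Q_{--}&Q_{-+}\\Q_{+-}&Q_{++}\end{pmatrix}
\begin{pmatrix}1\\g_0\end{pmatrix}
\equiv Q_{--}-g_1Q_{++}g_0
\equiv Q_{--}\big(1-Q_{--}^*g_1Q_{++}g_0\big),
\]
where $\equiv$ means equality modulo compact operators.
The blocks of $Q$ have norm at most $1$, so $\|Q_{--}^*g_1Q_{++}g_0\|_\ess<1$.
By the Neumann series, the last factor is the sum of an invertible and a compact
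operator.
Hence $(B_0,B_1)$ is a Dirac-Fredholm pair and $\ind(B_0,B_1)=\ind(C_0,C_1)$.

c)
Enlarging one of two boundary conditions by $d<\infty$ dimensions enlarges the
domain or reduces the target in Theorem~\ref{thm:general}(v) by $d$ dimensions.
This does not affect whether the operator is Fredholm, and it raises the index
by~$d$.
Both $(C_0,C_1)$ and $(V_0^-\oplus W_0^-,V_1^+\oplus W_1^+)$ arise from
$(V_0^-,V_1^+)$ by such enlargements.
The remaining assertions follow.
\end{proof}

\begin{remark}
Theorem~\ref{thm:graph} contains \cite[Cor.~4.8]{BH18}.
It also contains \cite[Prop.~4.5]{BH18}, with $\varepsilon=1$: take $W_j^\pm=0$ and
note that $L^2_{(a,\infty)}(A_1)=L^2_{[a_1,\infty)}(A_1)$ for $a_1$ slightly larger
than~$a$.
The constant $1$ is optimal, as one sees by choosing $g_0$ unitary in
\cite[Example~4.11]{BH18}.
\end{remark}

\begin{remark}
As in \cite{BH18}, the index is determined relative to that of the generalized
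Atiyah-Patodi-Singer conditions.
The expression of the latter by characteristic forms and $\eta$-invariants is the
index theorem of \cite{BS19}, which is neither used nor reproved here.
\end{remark}

\end{document}
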